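\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
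\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\DeclareMathOperator{\simp}{\mathsf{sim}}
\DeclareMathOperator{\Sub}{\mathsf{Sub}}
\DeclareMathOperator{\inv}{\mathsf{inv}}
\DeclareMathOperator{\Binv}{\mathsf{Binv}}
\DeclareMathOperator{\supp}{\mathsf{supp}}
\DeclareMathOperator{\udim}{\underline{\dim}}

\numberwithin{equation}{section}

\begin{document}
\title[Simple objects, atoms and Bruhat inversions]{Simple objects, atoms and Bruhat inversions:\\ a short proof of Enomoto's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each element $w$ of a simply-laced Weyl group determines a torsion-free class $\FF(w)$ over the corresponding preprojective algebra. Enomoto proved that dimension vectors match the simple objects of $\FF(w)$ with the Bruhat inversions of $w$. We give a short proof, over any field, whose only homological input is Crawley-Boevey's formula for $\Ext^1$. The main step shows that a simple object is the only object of the class with its dimension vector. This step works for every subcategory closed under submodules and direct sums. We also recover the version for path algebras and the criterion for the Jordan-H\"older property.
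\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The subject of this paper is the classification of simple objects in torsion-free classes over preprojective algebras of Dynkin type. Our purpose is to show that it follows quickly from the positivity of the quadratic form of the root system.

\subsection{Background}
Let $Q$ be a Dynkin quiver with root system $\Phi$, Weyl group $W$ and preprojective algebra $\Pi$. Buan-Iyama-Reiten-Scott \cite{BIRS} attached to each $w \in W$ an ideal $I(w)$ of $\Pi$ and the category $\FF(w) = \Sub(\Pi/I(w))$. These categories model cluster structures on unipotent cells \cite{GLS}. By a theorem of Mizuno \cite{Miz}, they are exactly the torsion-free classes in $\modu\Pi$.

A non-zero module in $\FF(w)$ is a \emph{simple object} if it is not an extension of two non-zero modules in $\FF(w)$. Enomoto classified the simple objects of torsion-free classes, first for path algebras of type A \cite{En1}, and then for path algebras and preprojective algebras of all simply-laced Dynkin types \cite{En2}. The answer is given by the \emph{Bruhat inversions} of $w$, the positive roots $\be$ whose reflection $t_\be$ satisfies $\ell(t_\be w) = \ell(w)-1$.

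\subsection{Main results}
We give new proofs of Theorems A, B and C of \cite{En2}. The first is the classification itself.

\begin{theoremi}[= Theorem \ref{thm:main}]\label{thmA}
Let $w \in W$. A module in $\FF(w)$ is a simple object if and only if its dimension vector is a Bruhat inversion of $w$. Each Bruhat inversion arises from exactly one simple object, up to isomorphism.
\end{theoremi}

The torsion-free classes over the path algebra $kQ$ are categories $\FF_Q(w)$ indexed by the $c_Q$-sortable elements of $W$ \cite{IT}.

\begin{theoremi}[= Theorem \ref{thm:path}]\label{thmB}
If $w$ is $c_Q$-sortable, then Theorem \ref{thmA} also holds with $\FF_Q(w)$ in place of $\FF(w)$.
\end{theoremi}

The classification tells us when composition factors in $\FF(w)$ are unique.

\begin{theoremi}[= Theorem \ref{thm:jhp}]\label{thmC}
For $w \in W$, the following are equivalent:
\begin{enumerate}
\item $\FF(w)$ has the Jordan-H\"older property.
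\item The set of Bruhat inversions of $w$ is linearly independent.
\item $w$ has as many Bruhat inversions as there are vertices in its support.
\end{enumerate}
In type A, they are also equivalent to $w$ being forest-like.
\end{theoremi}

The proof of Theorem \ref{thmA} in \cite{En2}, which is the only one we know of, lists the candidates for simple objects along a maximal green sequence and compares this list with an ordering of the inversions of $w$. It uses Mizuno's lattice isomorphism, the brick labeling \cite{DIRRT}, the description of the labels and their dimension vectors \cite{IRRT,AIRT}, Papi's theorem on orderings of roots \cite{Pap}, the lifting property of the Bruhat order, and Crawley-Boevey's formula \cite{CB}.

Of these we use only the last. The comparison of orderings is replaced by the following statement, in which $w$ does not appear. An \emph{atom} of a monoid of vectors is a non-zero element which is not the sum of two non-zero elements.

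\begin{theoremi}[= Theorem \ref{thm:atom}]\label{thmD}
Let $\FF \subset \modu\Pi$ be closed under submodules and finite direct sums. Then the simple objects of $\FF$ correspond bijectively to the atoms of the monoid $\udim\FF$ of dimension vectors of $\FF$, and these atoms are roots.
\end{theoremi}

The idea is as follows. Two non-zero $\Pi$-modules with the same dimension vector admit a non-zero morphism in at least one direction. Its kernel and cokernel again have equal dimension vectors, so one can argue by induction. This shows that any $X \in \FF$ with the dimension vector of a simple object $S$ is isomorphic to $S$. In particular $\udim S$ cannot be written as $\udim X_1 + \udim X_2$ with non-zero $X_1, X_2 \in \FF$, for otherwise $S \iso X_1 \oplus X_2$. To obtain Theorem \ref{thmA}, it remains to check that $\udim \FF(w)$ is generated by the inversions of $w$, and that the atoms of this monoid are the Bruhat inversions. Both facts are known, and we prove both directly.

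Three ideas are taken from \cite{En2}: testing simplicity by morphisms which are zero or injective, producing morphisms from Crawley-Boevey's formula, and viewing Bruhat inversions as indecomposable inversions. The correspondence between simple objects and atoms of the Grothendieck monoid is due to \cite{BG}, see also \cite{En1}. What Theorem \ref{thmD} adds is that dimension vectors already suffice. The auxiliary results of \cite{En2} on brick sequences, non-simply-laced root systems and arc diagrams are not needed, and we do not reprove them.

\subsection{Organization}
Section \ref{sec:2} identifies Bruhat inversions with atoms, and Section \ref{sec:3} proves Theorem \ref{thmD}. In Section \ref{sec:4} we compute $\udim\FF(w)$ from the definition and deduce Theorems \ref{thmA} and \ref{thmC}. Section \ref{sec:5} treats path algebras.

\subsection{Conventions and notation}
We work over an arbitrary field $k$. Modules are finite-dimensional right modules, and subcategories are full, contain $0$ and are closed under isomorphisms. We write $\hom(X,Y)$ and $\ext(X,Y)$ for the $k$-dimensions of $\Hom_\Pi(X,Y)$ and $\Ext^1_\Pi(X,Y)$. The category $\Sub M$ consists of the modules which embed in a finite direct sum of copies of $M$. For a set $A$ of vectors, $\N A$ is the monoid of finite sums of elements of $A$, including $0$.

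\section{Preliminaries on root systems}\label{sec:2}
In this section we fix notation and describe Bruhat inversions by counting roots.

\subsection{Basic definitions}
Let $Q$ be a quiver of type $A$, $D$ or $E$ with vertex set $Q_0$. Let $V$ be the real vector space with basis $\{\al_i \mid i \in Q_0\}$, equipped with the positive definite form for which $((\al_i,\al_j))_{i,j}$ is the Cartan matrix. Let $\{\varpi_i\}$ be the dual basis. We write $x \leq 0$ if $(\varpi_j,x) \leq 0$ for all $j$.

For a non-zero $x \in \bigoplus_i \Z\al_i$, the number $(x,x)$ is a positive even integer, and it equals $2$ exactly when $x$ lies in the root system $\Phi = \Phi^+ \sqcup \Phi^-$. In particular, distinct positive roots have inner product at most $1$. The reflection in $\be \in \Phi$ is $t_\be(x) = x - (x,\be)\be$, and the reflections $s_i = t_{\al_i}$ generate $W$. The \emph{inversion set} of $w \in W$ is
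\[
\inv(w) = \{\be \in \Phi^+ \mid w^{-1}\be \in \Phi^-\}.
\]
We use the following standard facts \cite[1.6, 1.7]{Hum}. The length $\ell(w)$ equals $\#\inv(w)$. If $\ell(s_iw) > \ell(w)$, then $w^{-1}\al_i \in \Phi^+$. For a reduced expression $w = s_{u_1}\cdots s_{u_l}$, we have
\begin{equation}\label{eq:inv}
\inv(w) = \{ s_{u_1}\cdots s_{u_{m-1}}(\al_{u_m}) \mid 1 \leq m \leq l\}.
\end{equation}

\subsection{Bruhat inversions}
We put $\Binv(w) = \{\be \in \Phi^+ \mid \ell(t_\be w) = \ell(w)-1\}$. The count in the next lemma is folklore. The resulting criterion for Bruhat covers appears in \cite[Section 2.3]{En2}, see also \cite[Section 7]{GG}.

\begin{lemma}\label{lem:length}
Let $\be \in \inv(w)$, and let $N$ be the number of unordered pairs $\{\ga,\de\} \subset \inv(w)$ with $\ga+\de = \be$. Then $\ell(w) - \ell(t_\be w) = 1 + 2N$.
\end{lemma}
\begin{proof}
For $\ga \in \Phi$, put $\chi(\ga) = 1$ if $w^{-1}\ga \in \Phi^-$ and $\chi(\ga)=0$ otherwise. Then
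\[
\ell(w) - \ell(t_\be w) = \sum_{\ga \in \Phi^+} \bigl(\chi(\ga) - \chi(t_\be\ga)\bigr).
\]
The positive roots $\ga$ with $t_\be\ga \in \Phi^+$ are permuted by $t_\be$, so their terms add up to $0$. The root $\be$ contributes $1$. Any remaining $\ga$ has $(\ga,\be) = 1$, so $\de = -t_\be\ga$ is a positive root with $\ga + \de = \be$. Conversely, positive roots with $\ga + \de = \be$ are distinct and satisfy $t_\be\ga = -\de$ and $t_\be\de = -\ga$. Such a pair contributes $2(\chi(\ga)+\chi(\de)-1)$. As $\chi(\be) = 1$, at least one of $\ga, \de$ is an inversion. So the contribution is $2$ if both are inversions, and $0$ otherwise.
\end{proof}

\begin{proposition}\label{prop:binv}
The set of atoms of $\N\inv(w)$ is $\Binv(w)$.
\end{proposition}
\begin{proof}
If $\be \in \Phi^+ \setminus \inv(w)$, then $\be \in \inv(t_\be w)$, and Lemma \ref{lem:length} gives $\ell(t_\be w) > \ell(w)$. Thus Bruhat inversions are inversions, as are atoms. By Lemma \ref{lem:length}, it is enough to show that an inversion $\be = \ga_1 + \dots + \ga_r$ with $r \geq 2$ and $\ga_m \in \inv(w)$ is a sum of two inversions. Since $(\be,\be) > 0$, we may assume $(\be,\ga_1) > 0$. Then $(\be,\ga_1) = 1$, so $\be - \ga_1 = t_{\ga_1}\be$ is a root. It is a sum of inversions, hence an inversion.
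\end{proof}

\section{Simple objects and atoms}\label{sec:3}
This section contains the main step of the proof. Let $\overline{Q}$ be the double of $Q$ and let $\Pi = k\overline{Q}/(\sum_{a}(aa^* - a^*a))$, where $a$ runs over the arrows of $Q$. This algebra is finite-dimensional. Let $e_i$ and $S_i$ be the idempotent and the simple module at $i \in Q_0$. For a module $X$ we put $\udim X = \sum_i \dim_k(Xe_i)\,\al_i \in V$.

\subsection{Crawley-Boevey's formula}
We quote one result on $\Pi$-modules. Its terms do not change under field extensions, so it holds over any field.

\begin{lemma}[{\cite[Lemma 1]{CB}}]\label{lem:cb}
For $X,Y \in \modu\Pi$, we have
\[
(\udim X,\udim Y) = \hom(X,Y) + \hom(Y,X) - \ext(X,Y).
\]
\end{lemma}

It follows that $\ext(X,Y) = \ext(Y,X)$. It also follows, by positive definiteness, that
\begin{equation}\label{eq:hom}
\udim X = \udim Y \neq 0 \quad\Longrightarrow\quad \hom(X,Y) + \hom(Y,X) > 0.
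\end{equation}

\subsection{Simple objects in a submodule-closed subcategory}
\begin{definition}
A subcategory $\FF$ of $\modu\Pi$ is \emph{submodule-closed} if it is closed under submodules and finite direct sums. It is a \emph{torsion-free class} if it is also closed under extensions. A non-zero $S \in \FF$ is \emph{simple in $\FF$} if it has no submodule $0 \neq L \subsetneq S$ with $S/L \in \FF$. We write $\simp\FF$ for the set of isomorphism classes of such objects, and $\udim\FF$ for the monoid $\{\udim X \mid X \in \FF\}$.
\end{definition}

\begin{lemma}\label{lem:key}
Let $\FF$ be submodule-closed, and let $Y$ be a $\Pi$-module such that every non-zero morphism from $Y$ to an object of $\FF$ is injective. If $X \in \FF$ and $\udim X = \udim Y$, then $X \iso Y$.
\end{lemma}
\begin{proof}
We use induction on $\dim_k Y$, the case $Y = 0$ being trivial. A non-zero morphism $Y \to X$ is injective, hence bijective. So by \eqref{eq:hom} we may assume that there is a non-zero morphism $f \colon X \to Y$.

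Put $C = \Coker f$. Every morphism from $C$ to an object of $\FF$ is zero, because its composite with $Y \twoheadrightarrow C$ is not injective. Hence $C$ satisfies the hypothesis on $Y$, and it has smaller dimension. Moreover $\Ker f \in \FF$ and $\udim \Ker f = \udim C$. By induction, $C \iso \Ker f \in \FF$. The identity of $C$ is therefore zero, so $C = 0$ and $f$ is an isomorphism.
\end{proof}

\begin{theorem}\label{thm:atom}
Let $\FF$ be a submodule-closed subcategory of $\modu\Pi$.
\begin{enumerate}
\item An object $S \in \FF$ is simple in $\FF$ if and only if $\udim S$ is an atom of $\udim\FF$.
\item The map $\udim$ is a bijection from $\simp\FF$ to the set of atoms of $\udim\FF$.
\item Every atom of $\udim\FF$ is a positive root.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\udim S$ is an atom, then $S$ is simple in $\FF$, since $\udim$ is additive on exact sequences.

Conversely, let $S$ be simple in $\FF$. A non-zero morphism from $S$ to an object of $\FF$ has its image in $\FF$, so it is injective. By Lemma \ref{lem:key}, $S$ is the only object of $\FF$ with dimension vector $\udim S$, up to isomorphism. If $\udim S = \udim X_1 + \udim X_2$ with non-zero $X_1,X_2 \in \FF$, then $S \iso X_1 \oplus X_2$, which is not simple. This proves (1) and (2).

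For (3), note that non-zero endomorphisms of $S$ are injective, so $D = \End_\Pi(S)$ is a division algebra. Put $m = \dim_k D$. Each $Se_i$ is a vector space over $D$, so $\udim S = mx$ with $0 \neq x \in \bigoplus_i\Z\al_i$. Lemma \ref{lem:cb} gives
\[
2m^2 \leq m^2(x,x) = (\udim S,\udim S) \leq 2\hom(S,S) = 2m.
\]
Thus $m = 1$ and $(x,x) = 2$, so $\udim S$ is a root.
\end{proof}

\begin{remark}
Part (3) also follows from the description of bricks in \cite{IRRT}. Part (2) fails outside Dynkin type. For the Kronecker quiver, the modules without preinjective summands form a torsion-free class, in which all indecomposables of dimension vector $(1,1)$ are simple.
\end{remark}

\section{Torsion-free classes over preprojective algebras}\label{sec:4}
We now apply Theorem \ref{thm:atom} to $\FF(w)$. Put $I_i = \Pi(1-e_i)\Pi$. For a reduced expression $w = s_{u_1}\cdots s_{u_l}$, put
\[
I(w) = I_{u_l}\cdots I_{u_1}, \qquad M_j(w) = e_j\Pi/e_jI(w), \qquad \FF(w) = \Sub(\Pi/I(w)).
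\]
The ideal $I(w)$ depends only on $w$ \cite[Theorem III.1.9]{BIRS}. Hence $I(vu) = I(u)I(v)$ whenever $\ell(vu) = \ell(v)+\ell(u)$. By definition $\FF(w)$ is submodule-closed, and $\Pi/I(w) = \bigoplus_j M_j(w)$.

\subsection{Dimension vectors}\label{sec:dim}
The facts in this subsection are known in various forms \cite{BIRS,AIRT,GLS,SY,BKT,Miz}. We derive them from Lemma \ref{lem:cb} in order to keep the proof self-contained.

Let $X$ be any $\Pi$-module, and abbreviate $I = I(w)$ and $M_j = M_j(w)$. Applying $\Hom_\Pi(-,X)$ to $0 \to e_jI \to e_j\Pi \to M_j \to 0$ gives an exact sequence
\[
0 \to \Hom_\Pi(M_j,X) \to Xe_j \to \Hom_\Pi(e_jI,X) \to \Ext^1_\Pi(M_j,X) \to 0.
\]
Since $\dim_k Xe_j = (\varpi_j,\udim X)$, Lemma \ref{lem:cb} turns this into
\begin{equation}\label{eq:pairing}
\hom(e_jI,X) - \hom(X,M_j) = (\varpi_j - \udim M_j,\ \udim X).
\end{equation}

\begin{proposition}\label{prop:dim}
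For $w \in W$, the following hold.
\begin{enumerate}
\item $\udim M_j(w) = \varpi_j - w\varpi_j$ for every $j \in Q_0$.
\item If $X \in \FF(w)$, then $\Hom_\Pi(I(w),X) = 0$ and $w^{-1}\udim X \leq 0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first show that (1) implies (2) for a given $w$. As $M_m = e_m(\Pi/I)$, we have $\hom(M_m,M_j) = \dim_k M_je_m = (\varpi_j - w\varpi_j,\varpi_m)$. Taking $X = M_m$ in \eqref{eq:pairing}, we get
\[
\hom(e_jI,M_m) = (\varpi_j - w\varpi_j,\varpi_m) + (w\varpi_j,\varpi_m - w\varpi_m) = 0.
\]
So $\Hom_\Pi(I,X) = 0$ for all $X \in \FF(w)$, and \eqref{eq:pairing} gives $(\varpi_j,w^{-1}\udim X) = -\hom(X,M_j) \leq 0$.

We prove (1) by induction on the length. It is clear for the identity. Assume it for $w$, and let $\ell(s_iw) > \ell(w)$. Then $w^{-1}\al_i \in \Phi^+$, so $S_i \notin \FF(w)$ by (2), and thus $\hom(S_i,M_j) = 0$. Now \eqref{eq:pairing} shows that $a = \hom(e_jI,S_i)$ equals $(w\varpi_j,\al_i)$. Since $I(s_iw) = II_i$, the kernel of $M_j(s_iw) \twoheadrightarrow M_j(w)$ is $e_jI/e_jII_i$. This is the largest quotient of $e_jI$ which is a module over $\Pi/I_i = k$, so it is $S_i^{\oplus a}$. Therefore
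\[
\udim M_j(s_iw) = \varpi_j - w\varpi_j + (w\varpi_j,\al_i)\al_i = \varpi_j - s_iw\varpi_j. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:perp}
We have $\FF(w) = \{X \mid \Hom_\Pi(I(w),X) = 0\}$. In particular $\FF(w)$ is a torsion-free class, and $\FF(v) \subset \FF(vu)$ whenever $\ell(vu) = \ell(v)+\ell(u)$.
\end{lemma}
\begin{proof}
One inclusion is Proposition \ref{prop:dim}(2). Suppose that $\Hom_\Pi(I,X) = 0$. Let $K$ be the intersection of the kernels of all morphisms $X \to \Pi/I$, so that $X/K \in \FF(w)$. Then $\hom(I,X/K) = 0$, and hence
\[
\ext(X/K,\Pi/I) = \ext(\Pi/I,X/K) = 0.
\]
Thus every morphism $K \to \Pi/I$ extends to $X$, and is therefore zero. As also $\hom(I,K) = 0$, equation \eqref{eq:pairing} gives $(w\varpi_j,\udim K) = 0$ for all $j$. So $K = 0$ and $X \in \FF(w)$. The last assertion holds because $I(vu) = I(u)I(v)$ is a quotient of a direct sum of copies of $I(v)$.
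\end{proof}

\subsection{Simple objects and Bruhat inversions}
We can now put the pieces together.

\begin{theorem}\label{thm:main}
For $w \in W$, we have $\udim\FF(w) = \N\inv(w)$. An object $X \in \FF(w)$ is simple in $\FF(w)$ if and only if $\udim X \in \Binv(w)$, and $\udim \colon \simp\FF(w) \to \Binv(w)$ is a bijection.
\end{theorem}
\begin{proof}
The monoid $\udim\FF(w)$ is generated by its atoms, by induction on the total dimension. These are positive roots by Theorem \ref{thm:atom}(3), and so they are inversions by Proposition \ref{prop:dim}(2).

Conversely, by \eqref{eq:inv} every inversion has the form $v\al_i$, where a reduced expression of $v$ followed by $s_i$ is an initial part of a reduced expression of $w$. The kernel of $M_i(vs_i) \twoheadrightarrow M_i(v)$ lies in $\FF(vs_i)$, hence in $\FF(w)$ by Lemma \ref{lem:perp}. Its dimension vector is $v\varpi_i - vs_i\varpi_i = v\al_i$ by Proposition \ref{prop:dim}(1).

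Thus $\udim\FF(w) = \N\inv(w)$. The rest is Theorem \ref{thm:atom} combined with Proposition \ref{prop:binv}.
\end{proof}

\subsection{The Jordan-H\"older property}
Let $\FF$ be submodule-closed. A \emph{composition series} of $X \in \FF$ is a chain of submodules from $0$ to $X$ whose successive quotients are simple in $\FF$. One exists by induction on $\dim_k X$. We say that $\FF$ has the \emph{Jordan-H\"older property (JHP)} if, for all $X \in \FF$ and $S \in \simp\FF$, the multiplicity of $S$ is the same in all composition series of $X$. For torsion-free classes, the following criterion is due to Enomoto \cite{En1,En2}. We give a direct proof.

\begin{proposition}\label{prop:jhp}
A submodule-closed subcategory $\FF$ has (JHP) if and only if the vectors $\udim S$, for $S \in \simp\FF$, are linearly independent.
\end{proposition}
\begin{proof}
If they are independent, then $\udim X$ determines the multiplicities in any composition series of $X$. Conversely, assume (JHP), and write $\mu_S(X)$ for the multiplicity of $S$ in $X$. Concatenating composition series shows that $\mu_S$ is additive on short exact sequences with all terms in $\FF$.

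Let $J$ be the annihilator of $\FF$. Since $\Pi$ is finite-dimensional, $\Pi/J$ embeds in a finite direct sum of objects of $\FF$. So $P_i = e_i(\Pi/J)$ and its radical lie in $\FF$. Define a linear form $\lambda_S$ on $V$ by $\lambda_S(\al_i) = \mu_S(P_i) - \mu_S(\rad P_i)$.

Given a non-zero $X \in \FF$, choose a submodule $X'$ with $X/X' \iso S_i$ for some $i$. As $P_i$ is the projective cover of $S_i$ over $\Pi/J$, the surjection $P_i \to X/X'$ lifts to $X$. This gives an exact sequence
\[
0 \to \rad P_i \to P_i \oplus X' \to X \to 0.
\]
Hence $\mu_S(X) = \mu_S(X') + \lambda_S(\al_i)$, and by induction $\mu_S(X) = \lambda_S(\udim X)$. In particular, for $S' \in \simp\FF$, the value $\lambda_S(\udim S')$ is $1$ if $S' \iso S$ and $0$ otherwise. This proves independence.
\end{proof}

Let $\supp(w)$ be the set of $i \in Q_0$ such that $s_i$ occurs in a reduced expression of $w$. In type $A_n$, write the roots as $\varepsilon_a - \varepsilon_b$, and let $G_w$ be the graph on $\{1,\dots,n+1\}$ with an edge $\{a,b\}$ for each $\varepsilon_a - \varepsilon_b \in \Binv(w)$. Following \cite{BMB}, in the convention of \cite{En2}, we call $w$ \emph{forest-like} if $G_w$ has no cycle.

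\begin{theorem}\label{thm:jhp}
For $w \in W$, the following are equivalent:
\begin{enumerate}
\item $\FF(w)$ has (JHP).
\item $\Binv(w)$ is linearly independent.
\item $\#\Binv(w) = \#\supp(w)$.
\end{enumerate}
In type A, they hold if and only if $w$ is forest-like.
\end{theorem}
\begin{proof}
Theorem \ref{thm:main} and Proposition \ref{prop:jhp} show that (1) and (2) are equivalent. The $m$-th root in \eqref{eq:inv} lies in $\al_{u_m} + \sum_{p<m}\Z\al_{u_p}$, so $\inv(w)$ generates the group $\bigoplus_{i \in \supp(w)}\Z\al_i$. By Proposition \ref{prop:binv}, so does $\Binv(w)$. Hence (2) and (3) are equivalent. In type A, a cycle in $G_w$ gives a linear relation among its edges. If $G_w$ is a forest, then removing leaves one at a time shows that every relation is trivial.
\end{proof}

\begin{example}
In type $A_3$, the inversions of $w = s_2s_1s_3s_2$ are $\al_2$, $\al_1+\al_2$, $\al_2+\al_3$ and $\al_1+\al_2+\al_3$. Each has coefficient $1$ at $\al_2$, so each is an atom. Thus $\FF(w)$ has four simple objects, and (JHP) fails.
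\end{example}

\section{Torsion-free classes over path algebras}\label{sec:5}
The case of path algebras does not need Section \ref{sec:dim}. Letting the arrows $a^*$ act as zero, we regard $\modu kQ$ as a subcategory of $\modu\Pi$ closed under submodules and quotients.

By Gabriel's theorem, $\udim$ is a bijection from the isomorphism classes of indecomposable $kQ$-modules to $\Phi^+$. For $w \in W$, let $\FF_Q(w)$ consist of the finite direct sums of indecomposable $kQ$-modules with dimension vector in $\inv(w)$. Ingalls and Thomas \cite[Theorem 4.3]{IT} proved that the torsion-free classes in $\modu kQ$ are exactly the $\FF_Q(w)$ with $w$ sortable for the Coxeter element $c_Q$ of $Q$. All we need is that these categories are closed under submodules.

\begin{theorem}\label{thm:path}
Suppose that $\FF_Q(w)$ is closed under submodules, for example that $w$ is $c_Q$-sortable. Then $X \in \FF_Q(w)$ is simple in $\FF_Q(w)$ if and only if $\udim X \in \Binv(w)$, and $\udim \colon \simp\FF_Q(w) \to \Binv(w)$ is a bijection. Moreover, $\FF_Q(w)$ has (JHP) if and only if $\#\Binv(w) = \#\supp(w)$.
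\end{theorem}
\begin{proof}
Gabriel's theorem gives $\udim\FF_Q(w) = \N\inv(w)$, so Theorem \ref{thm:atom} and Proposition \ref{prop:binv} yield the classification. The last assertion follows from Proposition \ref{prop:jhp} and the equivalence of (2) and (3) in Theorem \ref{thm:jhp}.
\end{proof}

\begin{thebibliography}{DIRRT}

\bibitem[AIRT]{AIRT}
C. Amiot, O. Iyama, I. Reiten, G. Todorov,
\emph{Preprojective algebras and $c$-sortable words},
Proc. Lond. Math. Soc. (3) 104 (2012), 513--539.

\bibitem[BKT]{BKT}
P. Baumann, J. Kamnitzer, P. Tingley,
\emph{Affine Mirkovi\'c-Vilonen polytopes},
Publ. Math. Inst. Hautes \'Etudes Sci. 120 (2014), 113--205.

\bibitem[BG]{BG}
A. Berenstein, J. Greenstein,
\emph{Primitively generated Hall algebras},
Pacific J. Math. 281 (2016), 287--331.

\bibitem[BMB]{BMB}
M. Bousquet-M\'elou, S. Butler,
\emph{Forest-like permutations},
Ann. Comb. 11 (2007), 335--354.

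\bibitem[BIRS]{BIRS}
A. B. Buan, O. Iyama, I. Reiten, J. Scott,
\emph{Cluster structures for 2-Calabi-Yau categories and unipotent groups},
Compos. Math. 145 (2009), 1035--1079.

\bibitem[CB]{CB}
W. Crawley-Boevey,
\emph{On the exceptional fibres of Kleinian singularities},
Amer. J. Math. 122 (2000), 1027--1037.

\bibitem[DIRRT]{DIRRT}
L. Demonet, O. Iyama, N. Reading, I. Reiten, H. Thomas,
\emph{Lattice theory of torsion classes: Beyond $\tau$-tilting theory},
arXiv:1711.01785.

\bibitem[En1]{En1}
H. Enomoto,
\emph{The Jordan-H\"older property and Grothendieck monoids of exact categories},
arXiv:1908.05446.

\bibitem[En2]{En2}
H. Enomoto,
\emph{Bruhat inversions in Weyl groups and torsion-free classes over preprojective algebras},
arXiv:2002.09205.

\bibitem[GG]{GG}
C. Gaetz, Y. Gao,
\emph{On automorphisms of undirected Bruhat graphs},
arXiv:2204.09174.

\bibitem[GLS]{GLS}
C. Gei\ss, B. Leclerc, J. Schr\"oer,
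\emph{Kac-Moody groups and cluster algebras},
Adv. Math. 228 (2011), 329--433.

\bibitem[Hum]{Hum}
J. E. Humphreys,
\emph{Reflection groups and Coxeter groups},
Cambridge Studies in Advanced Mathematics 29, Cambridge University Press, 1990.

\bibitem[IT]{IT}
C. Ingalls, H. Thomas,
\emph{Noncrossing partitions and representations of quivers},
Compos. Math. 145 (2009), 1533--1562.

\bibitem[IRRT]{IRRT}
O. Iyama, N. Reading, I. Reiten, H. Thomas,
\emph{Lattice structure of Weyl groups via representation theory of preprojective algebras},
Compos. Math. 154 (2018), 1269--1305.

\bibitem[Miz]{Miz}
Y. Mizuno,
\emph{Classifying $\tau$-tilting modules over preprojective algebras of Dynkin type},
Math. Z. 277 (2014), 665--690.

\bibitem[Pap]{Pap}
P. Papi,
\emph{A characterization of a special ordering in a root system},
Proc. Amer. Math. Soc. 120 (1994), 661--665.

\bibitem[SY]{SY}
Y. Sekiya, K. Yamaura,
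\emph{Tilting theoretical approach to moduli spaces over preprojective algebras},
arXiv:1008.4451.

\end{thebibliography}
\end{document}
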